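\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
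\newcommand{\bC}{\mathbf C}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{Twisted shifts of Serre weights for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a new family of implications between Serre weights for definite
unitary groups of any rank $n$. If a mod $p$ Galois representation is
modular of a Fontaine--Laffaille weight which is a sufficiently general
character of a Levi subgroup, then it is modular of every ``twisted
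shift'' of that weight. The representation need not be semisimple at $p$.
From rank four on, these implications go beyond the shifts considered by
Gee, Herzig and Savitt, even over $\Qp$, and the general point of a component
of the Emerton--Gee stack can have more than $\lfloor n/2\rfloor!$ Serre
weights.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Multiplication by the Hasse invariant turns a mod $p$
eigenform of weight $2$ into one of weight $p+1$. In the language of Serre
weights, an irreducible mod $p$ Galois representation which is modular of
the trivial weight is also modular of the Steinberg weight. Following
\cite[\S7.4]{GHS}, one says that the first weight \emph{entails} the second.

Entailments control the simplest case of the weight part of Serre's
conjecture. The irreducible components of the Emerton--Gee stack of local
mod $p$ Galois representations are labelled by Serre weights. A general
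point of a component is upper triangular and maximally non-split, and its
label can be read off from the diagonal characters. Any explicit recipe
for Serre weights has to say which other weights such a point has.

In rank two the weights are known \cite{GLS}, and up to twist the only
extra weight of a general point is the Steinberg weight above
\cite{CEGS}. In rank $n$, Gee, Herzig and Savitt ask whether a weight
$\nu$ with $\nu_i=\nu_{i+1}$ entails its \emph{shift}, obtained by adding
$p-1$ to $\nu_1,\dots,\nu_i$. For $\GL_3(\Qp)$, the list of Breuil--M\'ezard
cycles announced in \cite[\S1]{BLL} says that iterated shifts account for
everything.

We show that this pattern ends in rank four, and that in high rank the
shifts are a small part of a much larger family. Let $\nu$ be a dominant
weight, let $\Delta_M$ be the set of simple roots orthogonal to $\nu$, and let
$\delta$ be the sum of the corresponding fundamental weights. Write $W$ for the
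Weyl group and $\pi$ for the action of Frobenius on weights. If $\phi\in W\pi$
preserves $\Delta_M$, we call
\[
\lambda=\nu+(p-\phi)\delta
\]
a \emph{twisted shift} of $\nu$. When $\phi=\pi$ it is an iterated shift.

\begin{ithm}[Theorem~\ref{thm:global}]\label{ithm:global}
Let $F$ be an imaginary CM field, unramified over $F^+$ at all finite
places. Assume that $p>2n^2$ is unramified in $F$, and that the places of $F^+$
above $p$ split in $F$. Let $\rbar\colon G_F\to\GL_n(\Fpbar)$ be irreducible on
$G_{F(\zeta_p)}$. Let $\nu$ be a Fontaine--Laffaille weight which is in general
position, and let $\lambda$ be a twisted shift of $\nu$.

If $\rbar$ is modular of weight $F(\nu)$, then it is modular of weight
$F(\lambda)$ at the same level. Moreover, after localising at $\rbar$, the space of
forms of weight $F(\lambda)$ is at least as large as that of weight $F(\nu)$.
\end{ithm}

General position (Definition~\ref{defn:general}) constrains only the distinct
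values taken by the entries of $\nu$. For a given $\Delta_M$, the proportion of
weights satisfying it tends to $1$ as $p\to\infty$. The first new case over $\Qp$ is that
\[
F(a,b,b,c)\quad\text{entails}\quad F(a+p,\;b+p-1,\;b,\;c-1).
\]
In rank $n$ a single weight can have $\lfloor n/2\rfloor!$ twisted shifts
(Example~\ref{ex:many}), whereas it has fewer than $2^{n-1}$ iterated shifts.
There is also a local statement.

\begin{ithm}[Theorem~\ref{thm:local}]\label{ithm:local}
Let $K/\Qp$ be a finite unramified extension, and let $p$, $\nu$, $\lambda$ be as
above. Every $\rhobar\colon G_K\to\GL_n(\Fpbar)$ with a crystalline lift of Hodge
type $\nu$ has a crystalline lift of Hodge type $\lambda$.
\end{ithm}

In rank two, the weights of a reducible $\rhobar$ all come from upper
triangular crystalline lifts; this is the main local theorem of
\cite{GLS}. The four-dimensional example behaves differently. There a general
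$\rhobar$ of weight $F(\nu)$ is upper triangular, but none of its crystalline lifts of
Hodge type $\lambda$ is (Example~\ref{ex:four}).

\subsection*{Remark on the scope of the results.}
Our theorems are lower bounds for the set of modular weights. We do not
determine that set, and we do not treat weights $\nu$ outside the
Fontaine--Laffaille range. In particular, the question of \cite{GHS} remains
open in general. Question~\ref{q:CJ} proposes a source for further
entailments in terms of projective modules for the Frobenius kernel.

\subsection*{Remarks on related papers.}
The theory of local models \cite{LLLM} describes Serre weights in any rank
when the weights are far from the walls of the alcoves. It does not apply
here, since $\nu$ is adjacent to walls and $\lambda$ lies on them. In rank three,
\cite{BLL} proves the weight part of Serre's conjecture in terms of
Breuil--M\'ezard cycles. That paper also announces work of Le, Le Hung, Levin and
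Morra computing these cycles over unramified fields, which should contain
the case $n=3$ of our results. Ortiz \cite{Ort1,Ort2} uses theta operators to
obtain weak forms of entailment between generic weights, for
$\mathrm{GSp}_4$ in particular. As far as we know, twisted shifts have not
been considered before.

\subsection*{Discussion of the proof of Theorem~\ref{ithm:global}.}
The pair $(\nu,\phi)$ determines a twisted Levi subgroup of $\GL_n(k)$, where $k$
is the residue field, together with a character of it. Lusztig induction of
the trivial and Steinberg representations, twisted by this character, gives
two representations $\sigma(1)$ and $\sigma(\St)$ of $\GL_n(k)$. A generic
representation of the $p$-adic group contains $\sigma(\St)$ at least as often as
$\sigma(1)$. After patching, this becomes an inequality between two
Breuil--M\'ezard cycles. For $n=2$ this is the familiar comparison of level one and
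Iwahori level.

The reductions of $\sigma(1)$ and $\sigma(\St)$ have many Jordan--H\"older factors, and the
difficulty is to show that on the Fontaine--Laffaille component only $F(\nu)$
and $F(\lambda)$ contribute. We cannot do this by looking at the given local
representation, which is arbitrary. Instead we move inside the component
to a semisimple point adapted to $\phi$. There the theorem of Bhatt, Gee and
Kisin \cite{BGK} gives a necessary condition for a weight to contribute. A character
computation (Theorem~\ref{thm:JH}) then shows that each of the two reductions
has just one factor satisfying this condition.

The idea of isolating a weight by a well chosen type comes from
\cite{Gee,LLL}, and that of testing a component at its semisimple points from
\cite{LLLM}. The multiplicities of types in generic representations are
due to Schneider and Zink \cite{SZ}; see also \cite{Sho}.

\subsection*{Outline of the paper.}
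Section~\ref{sec:weights} contains the definitions and the precise statements.
We construct $\sigma(1)$ and $\sigma(\St)$ in Section~\ref{sec:DL}, and study their
reductions in Section~\ref{sec:JH}, which is the core of the argument.
Section~\ref{sec:FL} contains the $p$-adic Hodge theory that we need. The main
theorems are proved in Section~\ref{sec:patching}, and
Section~\ref{sec:examples} gives examples.

\subsection{Notation and conventions}
Throughout, $n\ge2$ and $p>2n^2$.

\subsubsection{Galois theory}
Let $K$ be a finite product of finite unramified extensions of $\Qp$, and put
$k=\cO_K/p$. A representation of $G_K$ means a tuple of representations, one
for each factor. We identify $\cJ=\Hom(k,\Fpbar)$ with $\Hom(K,\Qpbar)$. Our
coefficient field $E/\Qp$ is finite and sufficiently large, with ring of integers $\cO$, uniformiser
$\varpi$ and residue field $\F$. Hodge--Tate weights and fundamental characters
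$\omega_\kappa$ are normalised as in \cite{GLS}, so the cyclotomic character has weight $1$.

\subsubsection{Weights}
Put $I=\cJ\times\{1,\dots,n\}$ and $\bG=\prod_{\cJ}\GL_n$ over $\Fpbar$, with
diagonal torus $\bT$. Its character group is $X=\Z^I$, with the standard inner
product. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and
simple roots, and $W=S_n^{\cJ}$. Let $\eta\in X$ have each component equal to
$(n-1,\dots,1,0)$, and let $X^0\subset X$ be the orthogonal complement of $\Phi$.
The permutation $\pi(j,i)=(j^p,i)$ of $I$ acts on $X$.

For $\xi\in X\otimes\Q$ put $\|\xi\|=\max_{\alpha\in\Phi}\langle\xi,\alpha\rangle$. If
$\phi\in W\pi$, then
\begin{equation}\label{eq:expand}
\|(p-\phi)\xi\|\ge(p-1)\|\xi\|.
\end{equation}
The dominance order is denoted by $\le$. For $h$ dominant, we write
\[
\xi\preceq h\quad\text{if}\quad \xi\in Wh+pX\ \text{ and }\ y\xi\le h\text{ for all }y\in W.
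\]

For $\mu$ dominant, $L(\mu)$ is the simple $\bG$-module of highest weight $\mu$, and
$V(\mu)$ is the corresponding representation of $\GL_n(\cO_K)$ over $E$. We call $\mu$
\emph{restricted} if $0\le\langle\mu,\alpha\rangle\le p-1$ for all $\alpha\in\Delta$. The
\emph{Serre weights} are the representations $F(\mu)=L(\mu)|_{\GL_n(k)}$ with $\mu$
restricted, and $F(\mu)\simeq F(\mu')$ exactly when $\mu-\mu'\in(p-\pi)X^0$. A
crystalline representation has \emph{Hodge type} $\mu$ if its labelled
Hodge--Tate weights are $\mu+\eta$.

\section{Serre weights and twisted shifts}\label{sec:weights}

\subsection{Local definitions}
A dominant weight $\nu$ is \emph{Fontaine--Laffaille} if $\|\nu+\eta\|\le p-2$. Given
such a $\nu$, put $\Delta_M=\{\alpha\in\Delta:\langle\nu,\alpha\rangle=0\}$. Let $\bM\subset\bG$ be
the corresponding Levi subgroup, with roots $\Phi_M$ and Weyl group $W_M$. Each
set $\{j\}\times\{1,\dots,n\}$ is a union of maximal intervals on which $\nu$ is
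constant. We call these intervals \emph{blocks}, and write $\cB$ for the set of all blocks.
For $A\subset I$ and $\xi\in X$ put $\xi(A)=\sum_{x\in A}\xi_x$.

\begin{defn}\label{defn:general}
The weight $\nu$ is \emph{in general position} if the following holds for every
block $b\subset\{j\}\times\{1,\dots,n\}$ and every subset $A\ne b$ of
$\{j\}\times\{1,\dots,n\}$ with $|A|=|b|$. The integer $\nu(A)-\nu(b)$ is not congruent
modulo $p$ to any integer of absolute value at most $2n^2$.
\end{defn}

Taking $A$ to differ from $b$ in a single element gives
\begin{equation}\label{eq:deep}
2n^2<\langle\nu,\alpha\rangle<p-2n^2\qquad(\alpha\in\Phi^+\setminus\Phi_M).
\end{equation}
Let $\delta\in X$ be the sum of the fundamental weights $(1,\dots,1,0,\dots,0)$ attached to
the elements of $\Delta_M$. Then $\|\delta\|\le n-1$.

\begin{defn}
An element $\phi\in W\pi$ is \emph{admissible} for $\nu$ if $\phi(\Delta_M)=\Delta_M$;
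that is, $\phi$ carries each block onto a block, preserving its order. The
\emph{twisted shift} of $\nu$ by $\phi$ is $\lambda=\nu+(p-\phi)\delta$.
\end{defn}

From now until Section~\ref{sec:examples}, we fix a Fontaine--Laffaille weight
$\nu$ in general position, an admissible $\phi$, and the resulting $\lambda$. We have
$\langle\lambda,\alpha\rangle=p-1$ for $\alpha\in\Delta_M$, and
$|\langle\lambda-\nu,\alpha\rangle|\le n-1$ for the other simple roots. So $\lambda$ is
restricted, by \eqref{eq:deep}.

\begin{thm}\label{thm:local}
Every $\rhobar\colon G_K\to\GL_n(\Fpbar)$ with a crystalline lift of Hodge type $\nu$
has a crystalline lift of Hodge type $\lambda$.
\end{thm}

\subsection{Global definitions}

\begin{hypothesis}\label{hyp}
Let $F$ be an imaginary CM field, let $G$ be a rank $n$ unitary group for
$F/F^+$, and let $\rbar\colon G_F\to\GL_n(\F)$ be continuous. Assume that:
\begin{itemize}
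\item $F/F^+$ is unramified at all finite places,
\item $p$ is unramified in $F$, and the places of $F^+$ above $p$ split in $F$,
\item $G$ is compact at infinity and quasi-split at all finite places, and
\item $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
\end{itemize}
\end{hypothesis}

As $p>2(n+1)$, the group $\rbar(G_{F(\zeta_p)})$ is adequate \cite[Appendix]{Tho}.
Choose a place $\tilde v$ of $F$ over each place $v\mid p$ of $F^+$, and take
$K=\prod_{v\mid p}F_{\tilde v}$, so that $G(F^+\otimes\Qp)\simeq\GL_n(K)$. Fix a sufficiently
small level $U^p$ away from $p$ which is hyperspecial at the inert places.

Let $S(U^p,E/\cO)$ be the space of locally constant $E/\cO$-valued functions on
$G(F^+)\backslash G(\mathbb A^\infty_{F^+})/U^p$. We assume that $\rbar$ is attached to a
maximal ideal $\fm$ of the unramified Hecke algebra acting on this space. For a
continuous representation $V$ of $\GL_n(\cO_K)$ on a finitely generated $\cO$-module, put
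\[
S(V)=\Hom_{\GL_n(\cO_K)}\bigl(V,S(U^p,E/\cO)_\fm\bigr).
\]
We normalise the Galois representations so that the eigenforms
contributing to $S(V)$, for $V$ a lattice in $V(\mu)$, give lifts of $\rbar|_{G_K}$ which
are crystalline of Hodge type $\mu$. We say that $\rbar$ is \emph{modular of weight}
$F(\mu)$ and level $U^p$ if $S(F(\mu))\ne0$.

\begin{thm}\label{thm:global}
Under Hypothesis~\ref{hyp}, we have
$\dim_\F S(F(\lambda))\ge\dim_\F S(F(\nu))$.
\end{thm}

\section{Lusztig induction from a twisted Levi subgroup}\label{sec:DL}

Regard elements of $\bG$ as $I\times I$ matrices, and define a Frobenius map by
$\Fr_\phi(g)_{\phi x,\phi y}=g_{x,y}^p$. The fixed points of $\Fr_\pi$ form the group
$\GL_n(k)$. By Lang's theorem, $\Gamma=\bG^{\Fr_\phi}$ is conjugate to it in $\bG$. We
identify the two groups in this way, so that $F(\mu)=L(\mu)|_\Gamma$.

Since $\phi$ is admissible, $\Fr_\phi$ preserves $\bM$, its upper triangular Borel
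subgroup, and $\bT$. Write $\Gamma_M$, $T$ and $Z$ for the fixed points in $\bM$, $\bT$ and the
centre of $\bM$. The character group of $T$ is $X/(p-\phi)X$. Taking block sums
\[
\xi\longmapsto\overline{\xi}=(\xi(b))_{b\in\cB}
\]
identifies $X/\Z\Phi_M$ with $\Z^{\cB}$, and the character group of $Z$ with
$\Z^\cB/(p-\phi)\Z^\cB$. We write $|\cdot|$ for the supremum norm on $\Z^\cB$. The
analogue of \eqref{eq:expand} holds for it. Characters in characteristic $p$
are identified with their Brauer lifts.

Put
\[
\theta=\nu+\eta-\phi\eta .
\]
This weight is orthogonal to $\Delta_M$, so it is a character of $\bM$, as is $\nu$.
We have $\|\theta\|\le p+n-3$. For a character $\psi$ of $\Gamma_M$ whose constituents
are unipotent, define
\[
\sigma(\psi)=\epsilon_\bG\epsilon_\bM R_\bM^\bG(\theta\psi).
\]
Here $R_\bM^\bG$ is Lusztig induction, and $\epsilon_{\mathbf H}$ is $-1$ to the power of the
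split rank of $\mathbf H$. If $\psi$ is the permutation character on the flag variety of
$\Gamma_M$, then $\sigma(\psi)$ is the Deligne--Lusztig character
\[
\sigma_T=\epsilon_\bG\epsilon_\bT R_\bT^\bG(\theta).
\]

\begin{lem}\label{lem:irreducible}
The map $\psi\mapsto\sigma(\psi)$ is a bijection from the unipotent irreducible
characters of $\Gamma_M$ onto the irreducible constituents of $\sigma_T$. Both $\sigma(1)$ and
$\sigma(\St)$ occur in $\sigma_T$ with multiplicity one.
\end{lem}

\begin{proof}
Put $a=(p-\phi)^{-1}\theta\in X\otimes\Q$, so that $\|a\|<2$. The centraliser of the
semisimple element dual to $(\bT,\theta)$ has root system
$\{\alpha:\langle a,\alpha\rangle\in\Z\}$. For such an $\alpha$, the number
$\langle\phi a,\alpha\rangle=p\langle a,\alpha\rangle-\langle\theta,\alpha\rangle$ is an integer of absolute value
at most $1$. Hence $\langle\nu,\alpha\rangle$ is congruent modulo $p$ to an integer of absolute
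value at most $2n-1$, and $\alpha\in\Phi_M$ by \eqref{eq:deep}.

It follows from \cite[Thm.~13.25]{DM} that $\psi\mapsto\sigma(\psi)$ is a bijection onto a
Lusztig series. Now $\Gamma_M$ is a product of general linear groups. So every
unipotent character occurs in the permutation character on its flag
variety, and $1$ and $\St$ occur once.
\end{proof}

The next lemma is a special case of the results of \cite{SZ}; compare
\cite[Thm.~3.7]{Sho}.

\begin{lem}\label{lem:generic}
If $\Pi$ is an irreducible generic smooth representation of $\GL_n(K)$, then
\[
\dim\Hom_{\GL_n(\cO_K)}(\sigma(\St),\Pi)\ge\dim\Hom_{\GL_n(\cO_K)}(\sigma(1),\Pi).
\]
\end{lem}

\begin{proof}
Let $U_1$ be the kernel of $\GL_n(\cO_K)\to\GL_n(k)$. We may assume that
$\Pi^{U_1}$ contains $\sigma(1)$. Then $\Pi$ is a subquotient of the parabolic induction $\Pi'$ of a
depth zero supercuspidal representation, and $(\Pi')^{U_1}$ is the Harish-Chandra
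induction of the cuspidal support of $\sigma(1)$. As $\bT$ is maximally split in $\bM$,
this induction is $\sigma_T$. So the right-hand side is $1$.

Being generic, $\Pi$ is parabolically induced from generalised Steinberg
representations. The invariants of these under the first congruence subgroups are the generalised Steinberg
representations of the finite groups. Hence some constituent of $\Pi^{U_1}$ has
a Whittaker model. The only such constituent of $\sigma_T$ is $\sigma(\St)$, by
\cite[Thm.~10.7]{DL}.
\end{proof}

\section{The reductions modulo $p$}\label{sec:JH}

\begin{defn}\label{defn:visible}
A Serre weight $F(\mu)$ is \emph{visible} if there is a weight $\xi\preceq\mu+\eta$ with
$(\xi-\eta)|_Z=\nu|_Z$.
\end{defn}

This does not depend on the choice of $\mu$, because $\phi=\pi$ on $X^0$. Our aim
in this section is the following result.

\begin{thm}\label{thm:JH}
The only visible Jordan--H\"older factor of the reduction of $\sigma(1)$ is $F(\nu)$,
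and the only visible Jordan--H\"older factor of the reduction of $\sigma(\St)$ is
$F(\lambda)$. Each occurs with multiplicity one.
\end{thm}

We will compute a truncated restriction to $\Gamma_M$ in two ways. Put
\[
D=\prod_{\alpha\in\Phi^+\setminus\Phi_M}(1-e^{-\alpha}).
\]
This is a virtual character of $\bM$. At a semisimple $t\in\bM$ it is non-zero
exactly when $C_\bG(t)\subset\bM$. For a class function $f$ on the semisimple
elements of $\Gamma$, define a class function on the semisimple elements of $\Gamma_M$ by
\[
\ell(f)(t)=\frac1{|Z|}\sum_{z\in Z}f(tz)D(tz)\nu(z)^{-1}.
\]
If $f$ is a Brauer character, then $\ell(f)$ is the part of the virtual Brauer character
$f|_{\Gamma_M}\cdot D$ on which $Z$ acts by $\nu$.

General position will be used in the following form.

\begin{lem}\label{lem:position}
Let $x\in W$, and let $\kappa\equiv\nu+\varepsilon\pmod{pX}$ with $\|\varepsilon\|\le3n$. Suppose
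that $\overline{x\kappa-\kappa}$ is congruent modulo $p$ to a vector of norm at most $n^2/2$.
Then $x\in W_M$.
\end{lem}

\begin{proof}
Let $b$ be a block and put $A=x^{-1}b$, so that $(x\kappa)(b)=\kappa(A)$. Since
$|A\setminus b|\le n/2$, we have $|\varepsilon(A)-\varepsilon(b)|\le3n^2/2$. So $\nu(A)-\nu(b)$ is congruent
to an integer of absolute value at most $2n^2$, and $A=b$.
\end{proof}

\subsection{Truncation of Deligne--Lusztig characters}

\begin{prop}\label{prop:ell-DL}
For each unipotent character $\psi$ of $\Gamma_M$ we have $\ell(\sigma(\psi))=\pm\nu\psi$ on
semisimple elements.
\end{prop}

\begin{proof}
For $\Psi\subset\Phi^+\setminus\Phi_M$, write $\alpha_\Psi$ for the sum of its elements. Put
$\Psi_0=\{\alpha\in\Phi^+:\phi^{-1}\alpha\notin\Phi^+\}$. This set does not meet $\Phi_M$, and
$\alpha_{\Psi_0}=\eta-\phi\eta=\theta-\nu$. We claim that for $x\in W$,
\begin{equation}\label{eq:unique-term}
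(x\theta-\alpha_\Psi)|_Z=\nu|_Z\quad\Longleftrightarrow\quad x\in W_M\text{ and }\Psi=\Psi_0 .
\end{equation}
The implication from right to left is clear. The left-hand side says that
\[
\overline{x\theta-\theta}+\overline{\alpha_{\Psi_0}-\alpha_\Psi}=(p-\phi)\gamma
\]
for some $\gamma\in\Z^\cB$. The first term has norm at most $n(p+n-3)/2$. The
second has norm at most $n^2/4$, because a block of size $m$ contains exactly
one of the two indices of $m(n-m)$ positive roots. As $p>2n^2$ and $\gamma$ is integral, we get
$|\gamma|\le n/2\le n^2/4$. Lemma~\ref{lem:position}, with $\kappa=\theta$, now gives $x\in W_M$.
Then $x\theta=\theta$ and $|(p-\phi)\gamma|\le n^2/4$, so $\gamma=0$ and
$\alpha_{\Psi_0}-\alpha_\Psi\in\Z\Phi_M$.

The weight $\phi\nu$ is orthogonal to $\Phi_M$. It pairs negatively with the elements
of $\Psi_0$, and positively with the other elements of $\Phi^+\setminus\Phi_M$. So $\Psi_0$ is the
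unique subset minimising $\langle\alpha_\Psi,\phi\nu\rangle$. Hence $\Psi=\Psi_0$, which proves
\eqref{eq:unique-term}.

The character $\psi$ is a rational linear combination of characters $R_\bS^\bM(1)$,
with $\bS$ an $\Fr_\phi$-stable maximal torus of $\bM$. By transitivity of Lusztig
induction, it is enough to show that
\begin{equation}\label{eq:torus}
\ell\bigl(R_\bS^\bG(\theta)\bigr)=(-1)^{|\Psi_0|}\,\nu\cdot R_\bS^\bM(1).
\end{equation}
Fix a semisimple $t\in\Gamma_M$, and put $\bC=C_\bM(t)$. If $z\in Z$ and $D(tz)\ne0$, then
$C_\bG(tz)=\bC$. In that case the character formula \cite[Prop.~7.3]{DL} reads
\begin{equation}\label{eq:char}
R_\bS^\bG(\theta)(tz)=c\sum_{g\in\Gamma,\ g\bS g^{-1}\subset\bC}\theta(g^{-1}tzg),
\qquad c=\frac{\epsilon_\bS\epsilon_\bC}{|\bS^{\Fr_\phi}|\,|\bC^{\Fr_\phi}|_p}.
\end{equation}
Neither $c$ nor the range of summation depends on $z$. After multiplication by
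$D(tz)$, the identity holds for every $z\in Z$.

For $g$ in the sum, both $\bS$ and $g\bS g^{-1}$ are $\bM$-conjugate to $\bT$. So
$g\in\bM x\bM$ for some $x\in W$ with $\theta(g^{-1}zg)=(x\theta)(z)$ for all $z\in Z$.
Moreover $x\in W_M$ if and only if $g\in\Gamma_M$. If $t_0\in\bT$ is $\bM$-conjugate to $t$, then
\[
D(tz)=\sum_{\Psi}(-1)^{|\Psi|}\alpha_\Psi(t_0)^{-1}\alpha_\Psi(z)^{-1}.
\]
Multiply this by \eqref{eq:char} and by $\nu(z)^{-1}$, and average over $z$. By
\eqref{eq:unique-term}, only the terms with $g\in\Gamma_M$ and $\Psi=\Psi_0$ survive. The
result is
\[
(-1)^{|\Psi_0|}\,\nu(t)\theta(t)^{-1}\cdot c\sum_{g\in\Gamma_M,\ g\bS g^{-1}\subset\bC}\theta(g^{-1}tg).
\]
By the character formula for $\bM$, the product of $c$ and the last sum is
$R_\bS^\bM(\theta)(t)=\theta(t)R_\bS^\bM(1)(t)$. This proves \eqref{eq:torus}.
\end{proof}

\subsection{Truncation of Serre weights}
We first recall the standard constraint on the constituents of a
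Deligne--Lusztig character, which goes back to \cite{Jan81}.

\begin{lem}\label{lem:kappa}
If $F(\mu)$ occurs in the reduction of $\sigma_T$, then there is a weight
$\kappa\in\theta+(p-\phi)X$ such that $\mu+\eta\in W\kappa+pX$ and $\mu+\eta\le y\kappa+p\eta$ for all $y\in W$.
\end{lem}

\begin{proof}
Let $\bG_1$ be the Frobenius kernel of $\bG$. Since $p\ge2n-2$, the projective
cover of $L(\mu)$ over $\bG_1\bT$ extends to a $\bG$-module $Q(\mu)$. The restriction of $Q(\mu)$
to $\Gamma$ is projective and has $F(\mu)$ as a quotient; see \cite[II.11.11]{Jan03} and
\cite[\S10.4]{Hum}.

The baby Verma module of highest weight $\kappa+(p-1)\eta$ has character
$e^\kappa\ch L((p-1)\eta)$. Let $a_\kappa$ be the multiplicity of $L(\mu)$ in it. By reciprocity
\cite[II.11.4]{Jan03},
\[
\ch Q(\mu)=\ch L((p-1)\eta)\cdot q,\qquad q=\sum_\kappa a_\kappa e^\kappa .
\]
In particular $q$ is $W$-invariant. If $a_\kappa\ne0$, then $\mu+\eta\le\kappa+p\eta$, and
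$\mu+\eta\in W\kappa+pX$ by the linkage principle \cite[II.9.15]{Jan03}.

Now $L((p-1)\eta)|_\Gamma$ is the Steinberg module $\St_\Gamma$, and
$\St_\Gamma\cdot\sigma_T=\Ind_T^\Gamma\theta$ by \cite[Prop.~7.3]{DL}. Therefore
\[
0<\langle\sigma_T,\St_\Gamma\cdot q\rangle_\Gamma=\langle\theta,q\rangle_T .
\]
So $a_\kappa\neq0$ for some $\kappa$ with $\kappa|_T=\theta|_T$, and this $\kappa$ has the required properties.
\end{proof}

\begin{lem}\label{lem:extremal}
Suppose that $F(\mu)$ occurs in the reduction of $\sigma_T$. If $\xi\preceq\mu+\eta$ and
$(\xi-\eta)|_Z=\nu|_Z$, then $\mu+\eta-\xi\in\Z\Phi_M$.
\end{lem}

\begin{proof}
Take $\kappa=\theta+(p-\phi)\zeta$ as in Lemma~\ref{lem:kappa}. Every conjugate of $-\kappa$
is at most the restricted weight $(p-1)\eta-\mu$, so $\|\kappa\|\le(n-1)(p-1)$. By
\eqref{eq:expand} we have $\|\zeta\|\le n$. Thus $\kappa\equiv\nu+\varepsilon\pmod{pX}$, where
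$\varepsilon=\eta-\phi\eta-\phi\zeta$ satisfies $\|\varepsilon\|\le3n$.

On $Z$, the weight $\xi-\kappa-p\eta$ agrees with $\nu+\eta-\theta-p\eta=-(p-\phi)\eta$, which is
trivial there. Hence
\[
\overline{\xi-\kappa-p\eta}=(p-\phi)\gamma
\]
for some $\gamma\in\Z^\cB$. For all $y\in W$ we have $y\xi\le\mu+\eta\le y\kappa+p\eta$, and so
$y(\xi-\kappa)\le p\eta$. The sum of $\xi-\kappa$ over a block of size $m$ therefore lies between
the sum of the $m$ smallest and the sum of the $m$ largest entries of
$p(n-1,\dots,0)$. The same is true of the sum of $p\eta$ over the block, and the two
bounds differ by $m(n-m)p$. It follows that
\[
|\gamma|\le\frac{n^2p}{4(p-1)}\le\frac{n^2}2 .
\]

Both $\xi$ and $\kappa$ lie in $W(\mu+\eta)+pX$, so $\xi\equiv x\kappa\pmod{pX}$ for some $x\in W$. Then
$\overline{x\kappa-\kappa}\equiv-\phi\gamma\pmod p$, and Lemma~\ref{lem:position} gives $x\in W_M$.
Hence $\gamma\equiv0\pmod p$, so $\gamma=0$ and $\kappa+p\eta-\xi\in\Z\Phi_M$. Since
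$\xi\le\mu+\eta\le\kappa+p\eta$, the lemma follows.
\end{proof}

Write $L_M(\mu)$ for the simple $\bM$-module of highest weight $\mu$.

\begin{prop}\label{prop:ell-F}
Suppose that $F(\mu)$ occurs in the reduction of $\sigma_T$. Then $\ell(F(\mu))$ is the
Brauer character of $L_M(\mu)|_{\Gamma_M}$ if $F(\mu)$ is visible, and is zero otherwise.
\end{prop}

\begin{proof}
By the linkage principle, $\ch L(\mu)$ is a linear combination of Weyl characters
with highest weights $\mu'$ such that $\mu'+\eta\preceq\mu+\eta$. By Weyl's formula,
every weight of $\ch L(\mu)\cdot\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})$ has the form $\xi-\eta$ with
$\xi\preceq\mu+\eta$. As $\Z[X]$ is a domain, every weight of $\ch L(\mu)\cdot D$ is congruent
modulo $\Z\Phi_M$ to such a weight. This gives the vanishing when $F(\mu)$ is not
visible.

Suppose that $F(\mu)$ is visible. By Lemma~\ref{lem:extremal} we have $\mu|_Z=\nu|_Z$, and
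a weight of $\ch L(\mu)\cdot D$ restricts to $\nu|_Z$ if and only if it lies in $\mu+\Z\Phi_M$.
The weights of $L(\mu)$ are at most $\mu$, so only the constant term of $D$ contributes
to this coset. Finally, the weight spaces of $L(\mu)$ with weights in $\mu+\Z\Phi_M$ add
up to $L_M(\mu)$, by \cite[II.2.11]{Jan03}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:JH}}
Let $X_M^0\subset X$ be the orthogonal complement of $\Phi_M$. For restricted $\mu$ and
$\mu'$, the modules $L_M(\mu)|_{\Gamma_M}$ and $L_M(\mu')|_{\Gamma_M}$ are irreducible, and they are
isomorphic exactly when $\mu-\mu'\in(p-\phi)X^0_M$; see \cite[\S9.2]{GHS}. The weight
$(p-\phi)\delta$ is trivial on $T$ and pairs to $p-1$ with each element of $\Delta_M$. It is
therefore a highest weight for the Steinberg module of $\Gamma_M$.

Let $(\psi,\mu_0)$ be either $(1,\nu)$ or $(\St,\lambda)$. In both cases the reduction of $\nu\psi$ is
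the irreducible module $L_M(\mu_0)|_{\Gamma_M}$. Let $m_\mu$ be the multiplicity of $F(\mu)$ in
the reduction of $\sigma(\psi)$. By Lemma~\ref{lem:irreducible} and
Propositions~\ref{prop:ell-DL} and~\ref{prop:ell-F},
\[
\sum_{F(\mu)\text{ visible}}m_\mu\,\bigl[L_M(\mu)|_{\Gamma_M}\bigr]=\pm\bigl[L_M(\mu_0)|_{\Gamma_M}\bigr].
\]
So exactly one visible weight $F(\mu)$ occurs, it has multiplicity one, and
$\mu=\mu_0+(p-\phi)\zeta$ for some $\zeta\in X_M^0$.

As $\mu$ and $\mu_0$ are both restricted, \eqref{eq:expand} gives $\|\zeta\|\le n-1$. Let
$\alpha\in\Delta\setminus\Delta_M$. By \eqref{eq:deep}, the integer $\langle\mu_0-\phi\zeta,\alpha\rangle$ lies in
$[0,p-1]$. So does $\langle\mu,\alpha\rangle=\langle\mu_0-\phi\zeta,\alpha\rangle+p\langle\zeta,\alpha\rangle$, and hence
$\langle\zeta,\alpha\rangle=0$. Thus $\zeta\in X^0$, and $F(\mu)\simeq F(\mu_0)$. \qed

\section{Fontaine--Laffaille components}\label{sec:FL}

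\subsection{Semisimple points}
Let $\phi'\in W\pi$ and $\xi\in X$. A cycle $c$ of $\phi'$ on $I$ lies over one factor $K_v$ of
$K$. Let $K_c/K_v$ be the unramified extension with $[K_c:\Qp]=|c|$, and let $k_c$ be its
residue field. Choose a bijection $x\mapsto\kappa_x$ from $c$ to $\Hom(k_c,\Fpbar)$ such that
$\kappa_{(j,i)}$ extends $j$ and $\kappa_{\phi'x}=\kappa_x^p$. Let $\chi_c$ be a crystalline character of
$G_{K_c}$ whose $\kappa_x$-labelled Hodge--Tate weight is $\xi_x$.

The sum of the inductions of the $\chi_c$ is a crystalline representation of $G_K$
with labelled Hodge--Tate weights $\xi$. Write $\tau(\phi',\xi)$ for the restriction to
inertia of its reduction. It is the sum of the Frobenius conjugates of the
characters $\prod_{x\in c}\omega_{\kappa_x}^{\xi_x}$.

\begin{thm}[Bhatt--Gee--Kisin]\label{thm:BGK}
If $\rhobar$ has a crystalline lift of Hodge type $\mu$, then
$\rhobar^{\mathrm{ss}}|_{I_K}\simeq\tau(\phi',\xi)$ for some $\phi'\in W\pi$ and some $\xi\preceq\mu+\eta$.
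\end{thm}

This is the main theorem of \cite{BGK}, in its version for unramified extensions
of $\Qp$ and in our sign convention. It is proved there with the strong linkage
relation $\uparrow$, which implies $\preceq$.

\begin{lem}\label{lem:tame}
Suppose that every representation with a crystalline lift of Hodge type $\nu$ has
one of Hodge type $\mu$, where $\mu$ is restricted. Then $F(\mu)$ is visible.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:BGK} to the reduction of the crystalline representation
attached to $(\phi,\nu+\eta)$. We obtain $\tau(\phi,\nu+\eta)\simeq\tau(\phi',\xi)$ with $\xi\preceq\mu+\eta$.

After a twist, each component of $\nu+\eta$ consists of distinct integers in
$[0,p-2]$. By the uniqueness of expansions in base $p$, the representation
$\tau(\phi,\nu+\eta)$ is multiplicity free. So the cycles of $\phi$, and also those of $\phi'$,
correspond bijectively to the Frobenius orbits of characters in it, and
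corresponding cycles give the same field $K_c$.

Changing the bijections $x\mapsto\kappa_x$ by elements of $\Gal(K_c/K_v)$, we may assume
that corresponding cycles give the same character of inertia. Matching up
the embeddings then gives $y\in W$ with $y\phi'y^{-1}=\phi$ and
$y\xi\in\nu+\eta+(p-\phi)X$. Thus $y\xi\preceq\mu+\eta$ and $(y\xi-\eta)|_Z=\nu|_Z$.
\end{proof}

\subsection{Moving within a component}
Let $\rhobar\colon G_K\to\GL_n(\F)$ have universal lifting ring $R^\square$, and let $R^\mu$ be the
quotient parametrising crystalline lifts of Hodge type $\mu$. Let $\cX^\mu$ be the special
fibre of the corresponding closed substack of the Emerton--Gee stack. We use the
following facts from \cite[\S4.8]{EG}. The stack $\cX^\mu$ is algebraic and of finite
type over $\F$, and is equidimensional of dimension $d_K=|\cJ|\,n(n-1)/2$. Its points over
a finite extension of $\F$ are the representations admitting a crystalline
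lift of Hodge type $\mu$. Its pullback to $R^\square$ is cut out by the quotient $R^\mu/\varpi$, which
is a versal ring for $\cX^\mu$.

The next lemma is well known, and we include a proof for completeness.

\begin{lem}\label{lem:irreducible-stack}
The stack $\cX^\nu$ is geometrically irreducible.
\end{lem}

\begin{proof}
After a twist, the Hodge--Tate weights lie in $[0,p-2]$. Let $\F'/\F$ be a finite
extension. By \cite{FL}, the groupoid $\cX^\nu(\F')$ embeds fully faithfully in the groupoid
of Fontaine--Laffaille modules over $\F'$ with weights $\nu+\eta$.

Such a module consists of an $n$-dimensional space with a complete flag for
each $j\in\cJ$, together with an isomorphism from the associated graded of
each space to the next space. These form the quotient of $\GL_n(\F')^\cJ$ by an action of
$B(\F')^\cJ$, where $B$ is a Borel subgroup. So the number of points of $\cX^\nu(\F')$,
weighted by automorphisms, is at most
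\[
|(\GL_n/B)(\F')|^{|\cJ|}=(1+o(1))\,|\F'|^{d_K}.
\]
By the Lang--Weil estimate there is at most one geometric component.
\end{proof}

\begin{prop}\label{prop:spread}
Suppose that $R^\nu\ne0$, and that $R^\square\to R^\nu/\varpi$ factors through $R^\mu/\varpi$. Then
every representation with a crystalline lift of Hodge type $\nu$ has one of Hodge
type $\mu$.
\end{prop}

\begin{proof}
The closed immersion $\cX^\nu\cap\cX^\mu\to\cX^\nu$ induces an isomorphism on versal rings
at $\rhobar$. So its image contains a neighbourhood of $\rhobar$. By
Lemma~\ref{lem:irreducible-stack} it is surjective.
\end{proof}

\section{Patching}\label{sec:patching}

\subsection{The patched modules}
Assume Hypothesis~\ref{hyp}, and put $\rhobar=\rbar|_{G_K}$. We recall what the
Taylor--Wiles--Kisin method provides; see \cite[\S2, \S4]{CEGGPS},
\cite[\S3.2]{BHS} and \cite[Appendix~A]{LLLM}.

There is a ring $R_\infty=R^\square\widehat\otimes_\cO R'$, where $R'$ is a power series ring over the
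completed tensor product of the lifting rings at finitely many split
places prime to $p$. It is an algebra over a power series ring $S_\infty$ over $\cO$, with
augmentation ideal $\fa$. Put $d=\dim S_\infty$ and $R_\infty^\mu=R^\mu\widehat\otimes_\cO R'$.
Define $R_\infty^{\st}$ in the same way, using the lifts of $\rhobar$ with Hodge--Tate weights
$\eta$ which become semistable over a tame extension. When they are non-zero, these
rings are $\cO$-flat and equidimensional of dimension $d$.

There is also an exact functor $V\mapsto M_\infty(V)$ to finitely generated
$R_\infty$-modules, with the following properties.
\begin{enumerate}
\item $M_\infty(V)/\fa$ is the Pontryagin dual of $S(V)$, and $R_\infty$ acts on it through the
Hecke algebra.
\item $M_\infty(V)$ is finite free over $S_\infty$ if $V$ is free over $\cO$, and is finite free over
$S_\infty/\varpi$ if $\varpi V=0$.
\item $R_\infty$ acts on $M_\infty(V)$ through $R_\infty^\mu$ if $V$ is a lattice in $V(\mu)$, and through
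$R_\infty^{\st}$ if $V$ is a lattice in a representation of $\GL_n(k)$.
\end{enumerate}

Let $\fp$ be a generic point of the support of $M_\infty(F(\nu))$. By (2), it lies over $\varpi S_\infty$,
and $\dim R_\infty/\fp=d-1$. For $V$ killed by $\varpi$, put
\[
e_\fp(V)=\length M_\infty(V)_\fp .
\]
This is finite, and additive in $V$. Choose lattices $V_1\subset\sigma(1)$ and
$V_\St\subset\sigma(\St)$.

\begin{prop}\label{prop:inequality}
We have $e_\fp(V_\St/\varpi)\ge e_\fp(V_1/\varpi)$.
\end{prop}

\begin{proof}
For $V=V_1$ or $V_\St$, the module $M_\infty(V)$ is a $\varpi$-torsion free
$R_\infty^\st$-module. Hence
\[
e_\fp(V/\varpi)=\sum_\fq\length M_\infty(V)_\fq\cdot\length\bigl(R^\st_\infty/(\fq,\varpi)\bigr)_\fp ,
\]
where $\fq$ runs over the minimal primes of $R_\infty^\st$. It suffices to show that
$\length M_\infty(V_\St)_\fq\ge\length M_\infty(V_1)_\fq$ for each $\fq$ in the support of $M_\infty(V_1)$.

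For such a $\fq$, the domain $R^\st_\infty/\fq$ is finite over $S_\infty$ and has dimension $d$. So
it has a prime $x$ lying over $\fa$. By (1), the point $x$ comes from an automorphic
representation of $G$. Since $\rbar$ is irreducible, the base change \cite{Lab} of any such
representation is cuspidal, so its components at split places are generic.

By local-global compatibility \cite{Car1,Car2}, together with
\cite[Lem.~1.3.2]{BLGGT} and \cite[Thm.~1.2.7]{All}, the ring $R_\infty^\st$ is regular at $x$.
The modules $M_\infty(V)_x$ are maximal Cohen--Macaulay by (2), and so they are free.
Thus $\length M_\infty(V)_\fq$ is the dimension of the fibre of $M_\infty(V)$ at $x$. By (1), this
dimension is
\[
\sum_\Pi m(\Pi)\,\dim(\Pi^{\infty,p})^{U^p}\,\dim\Hom_{\GL_n(\cO_K)}(V,\Pi_p).
\]
Here $\Pi$ runs over the automorphic representations which are trivial at infinity
and have the Hecke eigenvalues given by $x$, and $m(\Pi)$ is the automorphic
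multiplicity. Now apply Lemma~\ref{lem:generic} to each $\Pi_p$.
\end{proof}

\begin{prop}\label{prop:support}
Suppose that $e_\fp(F(\mu))\ne0$. Then every representation of $G_K$ with a crystalline
lift of Hodge type $\nu$ has one of Hodge type $\mu$. In particular, $F(\mu)$ is visible.
\end{prop}

\begin{proof}
The weight $F(\mu)$ occurs in the reduction of $V(\mu)$, and likewise for $\nu$. So by (3),
$\fp$ is a prime of both $R_\infty^\nu/\varpi$ and $R_\infty^\mu/\varpi$. It is a minimal prime of
$R_\infty^\nu/\varpi$, since that ring has dimension $d-1$.

The ring $R^\nu$ is formally smooth over $\cO$ \cite[Lem.~2.4.1]{CHT}, so $R^\nu/\varpi$ is a domain.
As $R_\infty^\nu/\varpi$ is flat over $R^\nu/\varpi$, the preimage of $\fp$ in $R^\square$ is the kernel of
$R^\square\to R^\nu/\varpi$. This map therefore factors through $R^\mu/\varpi$. We conclude by
Proposition~\ref{prop:spread} and Lemma~\ref{lem:tame}.
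\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We may assume that $M_\infty(F(\nu))\ne0$. Let $\fp$ be as above. By
Proposition~\ref{prop:support}, only visible Jordan--H\"older factors contribute to
$e_\fp(V_1/\varpi)$ and $e_\fp(V_\St/\varpi)$. So Theorem~\ref{thm:JH} and
Proposition~\ref{prop:inequality} give
\begin{equation}\label{eq:main}
e_\fp(F(\lambda))=e_\fp(V_\St/\varpi)\ge e_\fp(V_1/\varpi)=e_\fp(F(\nu))>0 .
\end{equation}
For any Serre weight $\sigma$, properties (1) and (2) show that $\dim_\F S(\sigma)$ is the rank of
$M_\infty(\sigma)$ over $S_\infty/\varpi$. This rank equals
\[
\sum_{\fp'}\length M_\infty(\sigma)_{\fp'}\cdot[\Frac(R_\infty/\fp'):\Frac(S_\infty/\varpi)],
\]
where $\fp'$ runs over the generic points of the support of $M_\infty(\sigma)$. Since
\eqref{eq:main} holds for every generic point $\fp$ of the support of $M_\infty(F(\nu))$, the
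theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $K$ is a field. The given lift of $\rhobar$ is Fontaine--Laffaille, and so
it is potentially diagonalisable \cite[Lem.~1.4.3]{BLGGT}. By
\cite[Appendix~A]{EG14}, there are $F$, $G$ and $\rbar$ satisfying Hypothesis~\ref{hyp}, with
$F_{\tilde v}\simeq K$ and $\rbar|_{G_{F_{\tilde v}}}\simeq\rhobar$ for all $v\mid p$, such that $\rbar$ has a
potentially diagonalisable automorphic lift.

By \cite[Thm.~4.4.1]{BLGGT}, $\rbar$ has an automorphic lift which is crystalline of Hodge
type $\nu$ at every $\tilde v$ and is ramified only at split places. The reduction of $V(\nu)$ is
$F(\nu)$, so $\rbar$ is modular of weight $\bigotimes_{v\mid p}F(\nu)$ at some level. Use the same
$\phi$ at every $v$. Then \eqref{eq:main} holds, and the theorem follows from
Proposition~\ref{prop:support} with $\mu=\lambda$.
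\end{proof}

\section{Examples}\label{sec:examples}

We describe the weights at a single place. Note that a shift does not change the
class of a weight modulo $(p-\pi)X$. A twisted shift changes it by the small weight
$(\pi-\phi)\delta$. So a twisted shift is not an iterated shift unless $\phi\delta=\pi\delta$.

\begin{ex}\label{ex:four}
Let $K=\Qp$, $n=4$ and $\nu=(a,b,b,c)$, with $a>b>c>a-p$. Suppose that none of
\[
a-b,\qquad b-c,\qquad a-c,\qquad a-2b+c
\]
is within $32$ of a multiple of $p$. Here $\delta=(1,1,0,0)$, and the admissible
elements are $1$ and the transposition $(1\,4)$. So $F(\nu)$ entails both
\[
F(a+p-1,\,b+p-1,\,b,\,c)\qquad\text{and}\qquad F(a+p,\,b+p-1,\,b,\,c-1).
\]
A general point of $\cX^\nu$ is upper triangular, and its diagonal characters are
$\omega^{a+3}$, $\omega^{b+2}$, $\omega^{b+1}$, $\omega^c$ on inertia. The Hodge--Tate weights attached to the second
weight are congruent to $a+4$, $b+2$, $b+1$, $c-1$ modulo $p-1$. So the lifts given by
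Theorem~\ref{thm:local} cannot be upper triangular.
\end{ex}

\begin{ex}
Let $[K:\Qp]=2$, $n=3$ and $\nu=\bigl((a,a,b),(c,d,d)\bigr)$, assumed Fontaine--Laffaille and
in general position. This weight has no shift, because its equal entries are in
different positions at the two embeddings. There is nevertheless one
admissible $\phi$, and $F(\nu)$ entails
\[
F\bigl((a+p-1,\,a,\,b-1),\ (c+p,\,d+p-1,\,d)\bigr).
\]
\end{ex}

\begin{ex}\label{ex:many}
Let $K=\Qp$ and $r=\lfloor n/2\rfloor$. Suppose that $\nu$ has $r$ blocks of size two, followed by one
of size one if $n$ is odd. Every permutation of the blocks of size two is
admissible. The restrictions of $\delta$ to these blocks are
$(r,r-1),\dots,(2,1),(1,0)$, so the $r!$ twisted shifts give distinct Serre weights. Thus
every $\rbar$ as in Theorem~\ref{ithm:global} which is modular of weight $F(\nu)$ has
more than $r!$ weights. By the proof of Theorem~\ref{thm:local}, every $\Fpbar$-point of
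$\cX^\nu$ is the restriction of such an $\rbar$.

We can instead fix $\lambda$ and let $\phi$ vary. For $p$ large, we may choose $\lambda$ so that the
$r!$ weights $\nu_\phi=\lambda-(p-\phi)\delta$ are all Fontaine--Laffaille and in general position.
The stack $\cX^{\nu_\phi}$ is the component of the Emerton--Gee stack labelled by
$F(\nu_\phi)$; see \cite[\S5.5, \S6.5]{EG}. So the locus of representations admitting the
single Serre weight $F(\lambda)$ contains $r!$ distinct Fontaine--Laffaille components.
\end{ex}

We end with a possible explanation for these weights, taking $K=\Qp$. The
projective $\GL_n(\F_p)$-module $Q(\nu)$ from the proof of Lemma~\ref{lem:kappa} need not
be indecomposable. By a theorem of Chastkofsky \cite{Cha} and Jantzen \cite{Jan81}, it
contains the projective cover of $F(\mu)$ with multiplicity
\[
\sum_{\xi\text{ dominant}}\bigl[L(\mu)\otimes L(\xi):L(\nu+p\xi)\bigr].
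\]
For $n=2$, up to twist, the only extra summand is the Steinberg module in $Q(0)$.
Both weights of Example~\ref{ex:four} arise from the term $\xi=\delta$.

\begin{question}\label{q:CJ}
Let $\nu$ be any restricted weight, and suppose that $F(\mu)$ is a quotient of
$Q(\nu)|_{\GL_n(\F_p)}$. Is $F(\mu)$ a Serre weight of every representation on the
component labelled by $F(\nu)$?
\end{question}

\begin{thebibliography}{BLGGT14}

\bibitem[All16]{All} P.~Allen, \emph{Deformations of polarized automorphic Galois
representations and adjoint Selmer groups}, Duke Math. J. \textbf{165} (2016).

\bibitem[BLGGT14]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor,
\emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[BLL26]{BLL} R.~Bartlett, B.~V. Le~Hung and B.~Levin, \emph{Resolutions of
spaces of crystalline representations and modularity}, with an appendix by
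A.~Dotto, arXiv:2604.17466.

\bibitem[BGK26]{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of
crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem[BHS17]{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{Une interpr\'etation
modulaire de la vari\'et\'e trianguline}, Math. Ann. \textbf{367} (2017).

\bibitem[Car12]{Car1} A.~Caraiani, \emph{Local-global compatibility and the action of
monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012).

\bibitem[Car14]{Car2} A.~Caraiani, \emph{Monodromy and local-global compatibility for
$l=p$}, Algebra Number Theory \textbf{8} (2014).

\bibitem[CEG+16]{CEGGPS} A.~Caraiani, M.~Emerton, T.~Gee, D.~Geraghty,
V.~Pa\v{s}k\=unas and S.~W. Shin, \emph{Patching and the $p$-adic local Langlands
correspondence}, Camb. J. Math. \textbf{4} (2016).

\bibitem[CEGS22]{CEGS} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{The geometric
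Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate Galois
representations}, arXiv:2207.05235.

\bibitem[Cha81]{Cha} L.~Chastkofsky, \emph{Projective characters for finite Chevalley
groups}, J. Algebra \textbf{69} (1981).

\bibitem[CHT08]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic
lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES
\textbf{108} (2008).

\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups
over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[DM91]{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie
type}, Cambridge University Press, 1991.

\bibitem[EG14]{EG14} M.~Emerton and T.~Gee, \emph{A geometric perspective on the
Breuil--M\'ezard conjecture}, J. Inst. Math. Jussieu \textbf{13} (2014).

\bibitem[EG23]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale
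$(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies
215, Princeton University Press, 2023.

\bibitem[FL82]{FL} J.-M. Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations
$p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem[Gee11]{Gee} T.~Gee, \emph{On the weights of mod $p$ Hilbert modular forms},
Invent. Math. \textbf{184} (2011).

\bibitem[GHS18]{GHS} T.~Gee, F.~Herzig and D.~Savitt, \emph{General Serre weight
conjectures}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[GLS14]{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis
conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[Hum06]{Hum} J.~E. Humphreys, \emph{Modular representations of finite groups of
Lie type}, Cambridge University Press, 2006.

\bibitem[Jan81]{Jan81} J.~C. Jantzen, \emph{Zur Reduktion modulo $p$ der Charaktere von
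Deligne und Lusztig}, J. Algebra \textbf{70} (1981).

\bibitem[Jan03]{Jan03} J.~C. Jantzen, \emph{Representations of algebraic groups}, second
edition, American Mathematical Society, 2003.

\bibitem[Lab11]{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in
On the stabilization of the trace formula, International Press, 2011.

\bibitem[LLL19]{LLL} D.~Le, B.~V. Le~Hung and B.~Levin, \emph{Weight elimination in
Serre-type conjectures}, Duke Math. J. \textbf{168} (2019).

\bibitem[LLLM23]{LLLM} D.~Le, B.~V. Le~Hung, B.~Levin and S.~Morra, \emph{Local models for
Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023).

\bibitem[Ort24]{Ort1} M.~Ortiz, \emph{Theta operators and a generic entailment for
$\mathrm{GSp}_4$}, arXiv:2410.09602.

\bibitem[Ort26]{Ort2} M.~Ortiz, \emph{Theta operators on Hodge type Shimura varieties},
arXiv:2601.11260.

\bibitem[SZ99]{SZ} P.~Schneider and E.-W. Zink, \emph{$K$-types for the tempered components
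of a $p$-adic general linear group}, J. Reine Angew. Math. \textbf{517} (1999).

\bibitem[Sho18]{Sho} J.~Shotton, \emph{The Breuil--M\'ezard conjecture when $l\ne p$}, Duke
Math. J. \textbf{167} (2018).

\bibitem[Tho12]{Tho} J.~Thorne, \emph{On the automorphy of $l$-adic Galois representations
with small residual image}, with an appendix by R.~Guralnick, F.~Herzig, R.~Taylor
and J.~Thorne, J. Inst. Math. Jussieu \textbf{11} (2012).

\end{thebibliography}

\end{document}
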